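\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Impart}{Im}
\DeclareMathOperator{\Repart}{Re}
\renewcommand{\Im}{\Impart}
\renewcommand{\Re}{\Repart}

\title{Existence and zero distribution of complex orthogonal polynomials with a monomial potential of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the polynomials orthogonal with respect to $e^{iz^r}$ that arise in Gaussian quadrature at a stationary point of order $r-1$. For every odd $r$ we prove that they exist in every degree, that their rescaled zeros accumulate on a single analytic arc, and that they have explicit strong asymptotics. This answers a question of Dea\~no, Huybrechs and Kuijlaars. More generally, for a monomial potential of degree $r$ and a contour joining two sectors that are $k$ steps apart, we give a necessary and sufficient condition for the one-cut case. The condition always holds for $r\le14$ and first fails for $r=15$, which answers a question of Huybrechs, Kuijlaars and Lejon in the negative. For $k\ge2$ there is a single transition, at $k=c_*r+O(1)$, where $c_*=0.0817\ldots$ is determined by the first complex zero of the error function.
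\end{abstract}

\section{Introduction}

\subsection{Quadrature and orthogonality in the complex plane}

The contribution of a stationary point of order $r-1$ to an oscillatory integral is modelled by $\int_\Gamma f(z)e^{iz^r}dz$. When $r$ is odd, $\Gamma$ consists of the two rays $\arg z=\pi-\frac{\pi}{2r}$ and $\arg z=\frac{\pi}{2r}$. The Gaussian rule of \cite{DH} takes as nodes the zeros of the monic polynomial $\pi_n$ of degree $n$ such that
\begin{equation}\label{E:pin}
\int_\Gamma \pi_n(z)z^je^{iz^r}dz=0,\qquad j=0,\dots,n-1.
\end{equation}
Since the weight is not positive, two questions arise: does $\pi_n$ exist, and where are its zeros?

It is natural to ask the second question for any monomial $V$ of degree $r$. The set $\Re V>0$ consists of $r$ sectors, which we call \emph{valleys}. Fix two valleys that are $k$ steps apart, $1\le k\le r/2$, and let $\mathcal T$ be the class of simple, piecewise smooth contours that come from infinity in one of them and go to infinity in the other. We consider the polynomials $P_n$ with
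\begin{equation}\label{E:Pn}
\int_\Gamma P_n(z)z^je^{-nV(z)}dz=0,\qquad j=0,\dots,n-1,\quad \Gamma\in\mathcal T.
\end{equation}
Up to a linear change of variable, this problem depends only on the pair $(r,k)$. Problem \eqref{E:pin} is the case $k=(r-1)/2$. For $k=r/2$ we have a Freud weight on a line, which is classical \cite{ST}.

\subsection{The $S$-property}

Write $U^\mu(z)=-\int\log|z-s|\,d\mu(s)$. The equilibrium measure of $\Gamma$ in the field $\Re V$ is the probability measure $\mu$ on $\Gamma$ characterized by
\begin{equation}\label{E:EL}
2U^\mu+\Re V=\ell\ \text{ on }\supp\mu,\qquad 2U^\mu+\Re V\ge\ell\ \text{ on }\Gamma,
\end{equation}
for a constant $\ell$, see \cite{ST}. The contour has the \emph{$S$-property} if, apart from finitely many points, $\supp\mu$ consists of analytic arcs on which the two normal derivatives of $2U^\mu+\Re V$ agree. We use the following result of Gonchar and Rakhmanov \cite{GR} and of Kuijlaars and Silva \cite{KS}; see also \cite[Theorems 2.3 and 2.4]{HKL1}.

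\begin{theorem}[\cite{GR,KS}]\label{T:GR}
The class $\mathcal T$ contains a contour with the $S$-property. All such contours have the same equilibrium measure $\mu$. It is the weak limit of the normalized zero counting measures of any nonzero polynomials $P_n$ of degree at most $n$ that satisfy \eqref{E:Pn}. The square $Q$ of
\[
Q^{1/2}(z)=\frac12V'(z)-\int\frac{d\mu(s)}{z-s}
\]
is a polynomial, and $d\mu=\frac1{\pi i}Q_+^{1/2}(s)\,ds$ on finitely many analytic arcs.
\end{theorem}

The $+$ side of an oriented arc is its left side. In \cite{KS} the contour maximizes the equilibrium energy among finite unions of arcs. It may be taken simple, because a simple subcontour joining the two valleys is again a maximizer and has the same equilibrium measure.

We say that $(r,k)$ is \emph{one-cut} if $\supp\mu$ is connected.

\subsection{Earlier work}

Dea\~no, Huybrechs and Kuijlaars \cite{DHK} proved that $(3,1)$ is one-cut. They deduced the existence of $\pi_n$ for large $n$ and its strong asymptotics, and they asked whether \eqref{E:pin} is one-cut for every odd $r$. Huybrechs, Kuijlaars and Lejon \cite{HKL1} settled $(5,1)$ and $(5,2)$, and asked whether $V=-iz^r/r$ is one-cut for every $r$ and every class of contours that is symmetric in the imaginary axis. For $r=3$ the existence of $\pi_n$ for all $n$ is contained in \cite[Theorem 1.2]{HKL2}, which relies on properties of the Airy function. We know of no earlier one-cut result for odd $r\ge7$, and of no existence result valid in all degrees for odd $r\ge5$.

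Our analysis starts from a monotonicity formula along rays. It is a complex counterpart, for a homogeneous field, of the formula of Buyarov and Rakhmanov \cite{BR} for the derivative of an equilibrium measure with respect to its mass. The endpoints of the support are given by zeros of Legendre polynomials; a zero of a Legendre function also enters the related Green equilibrium problem in \cite{XZ}. Our existence proof is a vanishing lemma in the sense of Riemann--Hilbert theory \cite{Zhou}. The idea of replacing the usual reflection symmetry by an operator norm estimate appears, for a different operator, in Bertola's work on Painlev\'e~II \cite{Bertola}.

\subsection{Outline of the paper}

Section 2 contains four theorems, which are proved in Sections 3--6.
\begin{itemize}
\item Theorem \ref{T:criterion} reduces the one-cut property to the sign of one explicit real function, and describes the curve and the measure.
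\item Theorem \ref{T:threshold} shows that there is a single transition in $k$ and locates it.
\item Theorem \ref{T:strong} gives strong asymptotics.
\item Theorem \ref{T:quadrature} treats \eqref{E:pin} for every odd $r$, including existence for every $n$.
\end{itemize}

\section{Statement of results}

\subsection{The curve and the measure}

Let $1\le k<r/2$, and let $L_m$ be the Legendre polynomial of degree $m$. Let $\theta=\theta_{r,k}$ be the $k$th positive zero of $L_{r-1}(\cos\theta)$. It satisfies the classical inequalities \cite[\S6.3 and \S6.21]{Szego}
\begin{equation}\label{E:theta}
\frac{(k-\frac14)\pi}{r-\frac12}<\theta<\frac{k\pi}{r}.
\end{equation}
We put
\[
x=\cos\theta,\qquad \beta=r\theta,\qquad z_1=e^{-i\theta},\qquad z_2=e^{i\theta}.
\]
By interlacing, $L_r(x)$ has sign $(-1)^k$. We normalize the potential and define a polynomial $h$ by
\begin{equation}\label{E:Vh}
V(z)=\frac{2z^r}{rL_r(x)},\qquad h(z)=\frac1{L_r(x)}\sum_{m=0}^{r-2}L_m(x)z^{r-2-m}.
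\end{equation}
The contours of $\mathcal T$ join the valleys centered at $\arg z=\mp k\pi/r$. By \eqref{E:theta}, these valleys contain $z_1$ and $z_2$. Let $I$ be the segment from $z_1$ to $z_2$, and let $\Delta$ be the closed triangle with vertices $0,z_1,z_2$. For $0<s<2\beta$ define
\begin{equation}\label{E:M}
w(s)=\frac{\cos^{r-1}(\theta-s/r)}{\sqrt{\cos^2(\theta-s/r)-\cos^2\theta}},\qquad
M(s)=\int_0^s\sin(s-\sigma)w(\sigma)\,d\sigma .
\end{equation}
We call $(r,k)$ \emph{regular} if $M>0$ on $(0,\beta]$.

\begin{theorem}\label{T:criterion}
The pair $(r,k)$ is one-cut if and only if $M\ge0$ on $(0,\beta]$. In that case
\[
Q(z)=h(z)^2(z^2-2xz+1),
\]
and $\supp\mu$ is an arc $\gamma\subset\Delta\setminus\{0\}$ from $z_1$ to $z_2$ that meets each ray $\arg z=\varphi$, $|\varphi|\le\theta$, exactly once. The contour formed by $\gamma$ and the rays $\{\rho z_j:\rho\ge1\}$, $j=1,2$, has the $S$-property. If $(r,k)$ is regular, then $\gamma$ is an analytic arc on which $h$ has no zeros.
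\end{theorem}

\subsection{The one-cut region}

Let $\zeta_*=1.450616\ldots+1.880943\ldots i$ be the first zero of $\erf$ in the open first quadrant \cite{FCC}, and put
\[
c_*=\frac2\pi\arg\zeta_*-\frac12=0.08177\ldots .
\]

\begin{theorem}\label{T:threshold}
Let $1\le k<r/2$.
\begin{enumerate}
\item[\rm(a)] If $k\ge2$ and $(r,k)$ is one-cut, then every other pair $(\tilde r,\tilde k)$ with $\tilde r\le r$ and $k\le\tilde k<\tilde r/2$ is regular.
\item[\rm(b)] If $k=1$ or $k\ge c_*r+\frac52$, then $(r,k)$ is regular.
\item[\rm(c)] If $2\le k\le c_*r-1$, then $(r,k)$ is not one-cut.
\item[\rm(d)] All pairs with $r\le14$ are regular. The pair $(15,2)$ is not one-cut.
\end{enumerate}
\end{theorem}

Thus for $r\ge5$ there is an integer $\kappa(r)\ge2$, nondecreasing in $r$, such that the one-cut pairs are exactly those with $k=1$ or $k\ge\kappa(r)$, and
\[
c_*r-1<\kappa(r)<c_*r+\tfrac72 .
\]
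The pair $(15,2)$ is realized by $V=-iz^{15}/15$ with the valleys centered at $\arg z=-\frac\pi2\pm\frac{2\pi}{15}$. This class is symmetric in the imaginary axis, so the question of \cite{HKL1} has a negative answer.

\subsection{Strong asymptotics}

Suppose that $(r,k)$ is regular. Let $R_\gamma(z)=\sqrt{z^2-2xz+1}\sim z$ and $b(z)=\big(\frac{z-z_2}{z-z_1}\big)^{1/4}\sim1$ at infinity, both with cut $\gamma$. Put
\begin{equation}\label{E:phi}
\phi(z)=\frac1r\,zh(z)R_\gamma(z)-\log\frac{z-x+R_\gamma(z)}{i\sin\theta},\qquad l=\frac1r+\log\frac{2}{i\sin\theta},
\end{equation}
and $g=\frac12V-\phi-l$, $N_{11}=\frac12(b+b^{-1})$, $N_{12}=\frac1{2i}(b-b^{-1})$. Near $z_2$ we take $\phi(z_2)=0$, and we let $f=(\frac32\phi)^{2/3}$ be the conformal map that is negative on $\gamma$.

\begin{theorem}\label{T:strong}
Let $(r,k)$ be regular. For large $n$ the monic polynomial $P_n$ of degree $n$ exists and is unique, and the following formulas hold uniformly as $n\to\infty$.
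\begin{enumerate}
\item[\rm(a)] On compact subsets of $\overline{\mathbb C}\setminus\gamma$, $\ P_n=e^{ng}N_{11}\,(1+O(1/n))$.
\item[\rm(b)] On the $\pm$ side of $\gamma$, close to $\gamma$ and away from its endpoints,
\[
P_n=e^{ng}\big(N_{11}\pm e^{2n\phi}N_{12}+O(1/n)\big).
\]
\item[\rm(c)] In a neighborhood of $z_2$,
\begin{align*}
P_n=\sqrt\pi\,e^{n(V/2-l)}\Big(&n^{1/6}f^{1/4}b^{-1}\Ai(n^{2/3}f)\,(1+O(1/n))\\
&-n^{-1/6}f^{-1/4}b\,\Ai'(n^{2/3}f)\,(1+O(1/n))\Big).
\end{align*}
\end{enumerate}
The behavior near $z_1$ follows from $P_n(\bar z)=\overline{P_n(z)}$.
\end{theorem}

\subsection{The quadrature polynomials}

\begin{theorem}\label{T:quadrature}
Let $r\ge3$ be odd and $k=(r-1)/2$.
\begin{enumerate}
\item[\rm(a)] For every $n\ge1$ there is a unique monic polynomial $\pi_n$ of degree $n$ that satisfies \eqref{E:pin}.
\item[\rm(b)] The pair $(r,k)$ is regular, and Theorem \ref{T:strong} applies to
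\[
P_n(z)=(i\lambda_n)^{-n}\pi_n(i\lambda_nz),\qquad \lambda_n=\Big(\frac{2n}{r|L_r(x)|}\Big)^{1/r}.
\]
The zeros of $P_n$ accumulate on the analytic arc $\gamma$, with limit distribution $\mu$. For large $n$ all zeros of $\pi_n$ lie in the sector $\frac\pi{2r}<\arg z<\pi-\frac\pi{2r}$.
\end{enumerate}
\end{theorem}

For $r=3$ we have $x=1/\sqrt3$, and the points $i\sqrt3\,z_{1,2}=\pm\sqrt2+i$ are the endpoints found in \cite{DHK}.

\section{Proof of Theorem \ref{T:criterion}}

\subsection{Monotonicity along rays}

Let $R(z)=\sqrt{z^2-2xz+1}\sim z$, with cut on the segment $I$, and let $y=hR$. The generating function $1/R=\sum_mL_m(x)z^{-m-1}$ and the equation $L_{r-1}(x)=0$ show that $h$ is the polynomial part of $V'/(2R)$, and that
\begin{equation}\label{E:yinf}
y(z)=\tfrac12V'(z)-z^{-1}+O(z^{-2}),\qquad z\to\infty.
\end{equation}
The function $R\cdot(zy'-(r-1)y)$ is a polynomial, and by \eqref{E:yinf} it tends to $r$ at infinity. Hence
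\begin{equation}\label{E:ode}
zy'-(r-1)y=\frac rR .
\end{equation}
Multiplying by $R$ and letting $z\to z_j$ gives $z_j(z_j-x)h(z_j)=r$, so $h(z_j)\neq0$.

Let $G=\log|(z-x+R)/\sin\theta|$ be the Green function of $\mathbb C\setminus I$ with pole at infinity. By \eqref{E:ode},
\begin{equation}\label{E:u}
u(z):=\Re\int_{z_2}^zy(s)\,ds=\frac1r\Re\big(zy(z)\big)-G(z).
\end{equation}
This function is harmonic off $I$, and $u(\bar z)=u(z)$. The right-hand side of \eqref{E:u} changes sign when $R$ is replaced by $-R$. In particular $u_-=-u_+$ on $I$, and $|u|$ is continuous in $\mathbb C$.

With $z=\rho e^{i\varphi}$ we have $\rho\,\partial_\rho u=\Re(zy)=r(u+G)$. Therefore
\begin{equation}\label{E:mono}
\frac{\partial}{\partial\rho}\big(\rho^{-r}u\big)=r\rho^{-r-1}G>0\ \text{ off } I,\qquad
\lim_{\rho\to\infty}\rho^{-r}u=\tfrac12\Re V(e^{i\varphi}).
\end{equation}
Everything so far is also valid for $k=r/2$, where $\theta=\pi/2$. For $k<r/2$ we have in addition $u(0)=-G(0)<0$, and the following formula.

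\begin{lemma}\label{L:chord}
Let $z\in I$ have argument $\varphi\in(-\theta,\theta)$, and let $s=r(\theta-\varphi)$. Then
\begin{equation}\label{E:chord}
zy_+(z)=x^{1-r}|z|^r\big(M(s)+iM'(s)\big).
\end{equation}
Consequently $u_+(z)$ has the sign of $M(s)$, and
\begin{equation}\label{E:Msym}
M(2\beta-s)=M(s),\qquad M'(\beta)=0,\qquad M(\beta)=-h(x)\sin\theta.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:ode}, $zy_+(z)=rz^r\int_{z_2}^zt^{-r}\,dt/R_+(t)$. Substitute $t=xe^{i\psi}/\cos\psi$, so that $dt=ix\,d\psi/\cos^2\psi$ and $R_+(t)=-\sqrt{\cos^2\psi-x^2}/\cos\psi$. With $\sigma=r(\theta-\psi)$ we get
\[
zy_+(z)=x^{1-r}|z|^r\int_0^sie^{-i(s-\sigma)}w(\sigma)\,d\sigma,
\]
which is \eqref{E:chord}. The rest follows from \eqref{E:u}, the symmetry of $u$, and $R_+(x)=-\sin\theta$.
\end{proof}

\subsection{Sufficiency}\label{S:suff}

Suppose that $M\ge0$ on $(0,\beta]$, and hence on $(0,2\beta)$. Then $u(0)<0$ and $u_+\ge0$ on $I$. By \eqref{E:mono}, $u$ has exactly one zero on each segment from $0$ to a point of $I$, where we use the value $u_+$ on $I$. Since $u$ is continuous on $\Delta$, these zeros form an arc $\gamma$ from $z_1$ to $z_2$.

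On $\gamma\setminus I$ we have $\Re(zy)=rG>0$, so $h\ne0$ and $\gamma$ is analytic there. Apart from its endpoints, $\gamma$ meets $I$ only where $M=0$. At such points $M'=0$ too, so by \eqref{E:chord} they are zeros of $h$. There are finitely many of them, and none in the regular case. Thus $\gamma$ is a finite union of trajectories of $-y^2dz^2$.

Let $R_\gamma$ be the square root with cut $\gamma$, and let $\tilde u$ be given by \eqref{E:u} with $R_\gamma$ in place of $R$. Then $\tilde u=-u$ between $\gamma$ and $I$, and $\tilde u=u$ elsewhere. By \eqref{E:mono}, $\tilde u$ is negative on both sides of $\gamma\setminus I$, while it vanishes on $\gamma$. The Cauchy--Riemann equations then show that
\[
d\mu(s)=\frac1{\pi i}\,h(s)R_{\gamma,+}(s)\,ds
\]
is a positive measure on $\gamma$. Cauchy's formula and \eqref{E:yinf} give $\int\frac{d\mu(s)}{z-s}=\frac12V'-hR_\gamma$. Hence $\mu$ has mass one, and $2\tilde u=2U^\mu+\Re V-\ell$ for some $\ell$.

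By \eqref{E:mono} we have $\tilde u(\rho z_j)>0$ for $\rho>1$. So \eqref{E:EL} holds on the contour described in the theorem, and this contour belongs to $\mathcal T$. Both normal derivatives of $\tilde u$ on $\gamma$ equal $-|y|$, which is the $S$-property. By Theorem \ref{T:GR}, $(r,k)$ is one-cut, and the remaining assertions have been proved along the way.

\subsection{Necessity}

Let $\Gamma\in\mathcal T$ have the $S$-property, and suppose that $\supp\mu$ is connected. Then it is a subarc $\gamma$ of $\Gamma$, say with endpoints $e_1,e_2$. Let $R_\gamma=\sqrt{(z-e_1)(z-e_2)}$, with cut $\gamma$. The quotient $H=Q^{1/2}/R_\gamma$ has no jump and only removable singularities, so it is a polynomial, and
\[
\frac{V'}{2R_\gamma}=H+z^{-2}+O(z^{-3}),\qquad z\to\infty .
\]
If $e_1e_2=0$, the coefficient of $z^{-1}$ on the left is not zero. So we can write $e_1e_2=\lambda^2\neq0$ and $e_1+e_2=2\lambda x'$ with $\Re x'\ge0$. Comparing coefficients gives
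\[
L_{r-1}(x')=0,\qquad\lambda^rL_r(x')=L_r(x).
\]
Thus $x'=\cos\theta_{r,j}$ for some $1\le j\le r/2$. After the substitution $z\mapsto\lambda z$, the potential, the endpoints and the polynomial $H$ become the data $V$, $z_1$, $z_2$, $h$ of the pair $(r,j)$, while $\Gamma$ still joins two valleys that are $k$ steps apart. In the rest of the proof all notation refers to $(r,j)$. We have to show that $j=k$ and $M\ge0$.

The function $\tilde u=U^\mu+\frac12\Re V-\frac12\ell$ is continuous, vanishes on $\gamma$, and is nonnegative on $\Gamma$. It is given by \eqref{E:u} with $R_\gamma=\pm R$ in place of $R$. Hence $|\tilde u|=|u|$ everywhere, and $\tilde u=u$ near infinity. Let $Z=\{\Re V=0\}$, a union of $2r$ rays. We claim that
\begin{equation}\label{E:Z}
\tilde u<0\quad\text{on }Z\setminus\gamma.
\end{equation}
On an open ray of $Z$, \eqref{E:mono} shows that $u<0$ on the unbounded component of the complement of $I$. Hence $\tilde u<0$ on that component.

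If $j=r/2$, these components cover $Z\setminus\{0\}$. Since $\gamma$ joins two different valleys, it must contain $0$, and \eqref{E:Z} follows.

Let $j<r/2$. The ray $\arg z=(j+\frac12)\pi/r$ belongs to $Z$ and misses $I$, and $u(0)\ne0$. So $\tilde u<0$ on this ray, including the origin. The arc $\gamma$ avoids it, and therefore meets every ray $\arg z=\varphi$ with $|\varphi|<\theta$. If $M(r(\theta-\varphi))<0$, then $u_+<0<u_-$ where this ray crosses $I$, and by \eqref{E:mono} $|u|$ has no zero on the ray. This is impossible, so $M\ge0$. On a ray of $Z$ with $|\varphi|<\theta$, the function $|u|$ now has exactly one zero, which must belong to $\gamma$. Since $\tilde u$ is negative at both ends of the ray, \eqref{E:Z} follows again.

By \eqref{E:Z}, the two components of $\Gamma\setminus\gamma$ avoid $Z$. So they stay in the valleys of $z_1$ and $z_2$, which are $j$ steps apart. Hence $j=k<r/2$, and $M\ge0$ has been shown. \qed

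\section{Proof of Theorem \ref{T:threshold}}

\subsection{Two lemmas on the equation $M''+M=w$}

For $0<s\le\beta$ we write $\psi=\theta-s/r\in[0,\theta)$. From \eqref{E:M}, for $s<\beta$,
\begin{equation}\label{E:shape}
w'(s)\ \text{ has the sign of }\ (r-2)\cos^2\psi-(r-1)x^2 .
\end{equation}
So $w$ is strictly decreasing on $(0,\beta)$ if $(r-1)\sin^2\theta\le1$. Otherwise it first decreases and then increases. Clearly $M(s)>0$ when $0<s\le\min(\pi,\beta)$.

\begin{lemma}\label{L:first}
If $M$ has a zero in $(0,\beta]$, then its first zero $s_1$ satisfies $s_1\le2\pi$.
\end{lemma}

\begin{proof}
Let $\mathcal E=M'^2+M^2-2wM$. Then $\mathcal E(0+)=0$, $\mathcal E(s_1)\ge0$ and $\mathcal E'=-2w'M$. On $(0,s_1)$ the function $\mathcal E$ first increases and then possibly decreases, so $\mathcal E\ge0$. Hence $F=\sqrt M$ is positive on $(0,s_1)$ and satisfies
\[
F''+\tfrac14F=-\tfrac14\mathcal EM^{-3/2}\le0 .
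\]
If $(0,s_1)$ contained an interval $[\delta,\delta+2\pi]$, integration against $\sin\frac{s-\delta}2$ would give $F(\delta)+F(\delta+2\pi)\le0$, which is false.
\end{proof}

For an integrable function $v$, put $M[v](s)=\int_0^s\sin(s-\sigma)v(\sigma)\,d\sigma$.

\begin{lemma}\label{L:compare}
Let $0<s\le2\pi$, and let $v\ge0$ and $\tilde v>0$ be integrable on $(0,s)$. Suppose that $v/\tilde v$ is nonincreasing, and strictly decreasing near $0$. If $M[v](s)\ge0$, then $M[\tilde v](s)>0$.
\end{lemma}

\begin{proof}
We may assume $s>\pi$. Let $c\ge0$ be the value of $v/\tilde v$ at $s-\pi$. Then $\sin(s-\sigma)\,(c\tilde v-v)(\sigma)$ is nonnegative on $(0,s)$ and positive near $0$. Hence $cM[\tilde v](s)>M[v](s)\ge0$.
\end{proof}

Let $w_0$ be equal to $w$ on $(0,\beta]$ and to zero beyond $\beta$. Since $M'(\beta)=0$, we have $M[w_0](s)=M(\beta)\cos(s-\beta)$ for $s\ge\beta$. If $k\ge2$, then $\beta>7\pi/4$ by \eqref{E:theta}. Therefore
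\begin{equation}\label{E:w0}
k\ge2\text{ and }(r,k)\text{ one-cut}\quad\Longrightarrow\quad M[w_0]\ge0\text{ on }[0,2\pi].
\end{equation}
We shall compare weights through the logarithmic derivative
\begin{equation}\label{E:Lambda}
\frac{w'(s)}{w(s)}=\Lambda(s;r,\beta):=\frac{r-1}r\tan\psi+\frac{\cot(\theta+\psi)-\cot(\theta-\psi)}{2r},
\end{equation}
in which $\theta=\beta/r$ and $\psi=(\beta-s)/r$.

\subsection{Proof of part (a)}

We mark the data of $(\tilde r,\tilde k)$ with a tilde, and first show that $\tilde\beta>\beta$. The function $v(\alpha)=\sqrt{\sin\alpha}\,L_{r-1}(\cos\alpha)$ satisfies
\begin{equation}\label{E:Legendre}
v''+qv=0,\qquad q(\alpha)=(r-\tfrac12)^2+\frac1{4\sin^2\alpha}.
\end{equation}
In the variable $t=r\alpha$ the coefficient becomes $r^{-2}q(t/r)$. For $\alpha\le\pi/2$ its derivative with respect to $r$ is
\[
\frac1{2r^3}\Big(2r-1-\frac{1-\alpha\cot\alpha}{\sin^2\alpha}\Big)>0,
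\]
because $\alpha\cot\alpha\ge\cos^2\alpha$. The solutions are multiples of $\sqrt t\,(1+O(t^2))$, so their Wronskians vanish at $t=0$. By Sturm's comparison theorem, $r\theta_{r,k}$ is strictly decreasing in $r$. It is strictly increasing in $k$, and so $\tilde\beta>\beta$.

Next, $(r-1)\sin^2\theta>1$. Otherwise $w$ is decreasing on $(0,\beta)$, and \eqref{E:w0} and Lemma \ref{L:compare} give $M[1](2\pi)>0$, whereas $M[1](2\pi)=0$.

Now regard $r$ and $\beta$ in \eqref{E:Lambda} as independent real variables, with $0<\psi<\theta<\pi/2$. Since $\sin(\theta+\psi)\ge\sin\theta\cos\psi$,
\[
r^2\partial_\beta\Lambda=\frac{r-1}{\cos^2\psi}-\frac1{\sin^2(\theta+\psi)}>0\qquad\text{if }(r-1)\sin^2\theta>1 .
\]
With $\eta(\alpha)=-(\alpha\cot\alpha)'$ we also have
\[
r^2\partial_r\Lambda=\tan\psi-(r-1)\psi\sec^2\psi+\tfrac12\big(\eta(\theta+\psi)-\eta(\theta-\psi)\big).
\]
The Taylor coefficients of $\eta$ are nonnegative, so $\eta$ is convex on $(0,\pi)$. The last term is therefore at most its value for $\theta=\pi/2$, which is $\psi\sec^2\psi+\tan\psi$. As $\tan\psi<\psi\sec^2\psi$, we get $\partial_r\Lambda<0$ for $r\ge4$.

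Increase $\beta$ to $\tilde\beta$, and then decrease $r$ to $\tilde r\ge5$. This shows that $w'/w<\tilde w'/\tilde w$ on $(0,\beta)$. By \eqref{E:w0} and Lemma \ref{L:compare}, applied to $w_0$ and $\tilde w$, we have $\tilde M>0$ on $(0,\min(2\pi,\tilde\beta)]$. By Lemma \ref{L:first}, $(\tilde r,\tilde k)$ is regular.

\subsection{Proof of parts (b) and (c)}

If $k=1$, then $\beta<\pi$ and the pair is regular.

For $k\ge2$ we compare $w$ with a model weight. Write $\zeta_*^2=s_*(i-a)$, so that $s_*=5.457\ldots$ and $a=\tan(\pi c_*)=0.2627\ldots$. Let $w_*(s)=e^{as}s^{-1/2}$ and $M_*=M[w_*]$. Then
\[
M_*'(s_*)+iM_*(s_*)=e^{is_*}\int_0^{s_*}e^{(a-i)\sigma}\frac{d\sigma}{\sqrt\sigma}=2\sqrt{s_*}\,e^{is_*}\int_0^1e^{-\zeta_*^2t^2}dt=0 .
\]
Hence $M_*(s)=\int_{s_*}^s\sin(s-\sigma)w_*(\sigma)\,d\sigma\ge0$ for $|s-s_*|\le\pi$. Since $\pi<s_*<2\pi$, we conclude that
\begin{equation}\label{E:model}
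M_*\ge0\text{ on }[0,2\pi],\qquad M_*(s_*)=0 .
\end{equation}
By \eqref{E:Lambda}, $(\log(w/w_*))'=D-a$, where, with $\alpha=s/r=\theta-\psi$,
\[
D=\frac{r-1}r\tan\psi+\frac{\cot(\theta+\psi)}{2r}+\frac1{2r}\Big(\frac1\alpha-\cot\alpha\Big).
\]
We have $-\tan\psi<\cot(\theta+\psi)<1/\theta$ and $0<1/\alpha-\cot\alpha<\tan\alpha$. Therefore
\begin{equation}\label{E:D}
\Big(1-\frac3{2r}\Big)\tan\psi<D<\tan\theta+\frac1{2\beta},\qquad 0<s\le\beta.
\end{equation}

Let $k\ge c_*r+\frac52$, so that $r\ge7$. For $s\le2\pi$, \eqref{E:theta} gives $\psi>\pi(c_*+\frac1{4r})$. Since $\frac14-\frac32c_*-\frac3{8r}>0$, it follows that $(1-\frac3{2r})\psi>\pi c_*$. By \eqref{E:D} and the convexity of the tangent, $D>a$. So $w_*/w$ is strictly decreasing on $(0,2\pi)$. By \eqref{E:model} and Lemma \ref{L:compare}, $M>0$ on $(0,2\pi]$, and Lemma \ref{L:first} gives (b).

Let $2\le k\le c_*r-1$. Then $\beta+\pi<\pi c_*r$, so $\theta<\pi c_*\beta/(\beta+\pi)$. By \eqref{E:D} and convexity,
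\[
D<a-\frac{a\pi}{\beta+\pi}+\frac1{2\beta}<a ,
\]
where the last step uses $2\pi a>1.65$ and $\beta>7\pi/4$. If $(r,k)$ were one-cut, then \eqref{E:w0} and Lemma \ref{L:compare}, applied to $w_0$ and $w_*$, would give $M_*(s_*)>0$. This contradicts \eqref{E:model} and proves (c).

\subsection{Proof of part (d)}

Let $k=2$ and $\tau=\frac14\tan^2\theta$. Put
\[
A_m(\tau)=\sum_j\binom m{2j}\binom{2j}j(-\tau)^j,\qquad B_m(\tau)=\sum_j\binom m{2j+1}\binom{2j}j(-\tau)^j .
\]
Laplace's integral gives $L_m(x)=x^mA_m(\tau)$, and we have $A_0+\dots+A_{m-1}=B_m$. Thus $A_{r-1}(\tau)=0$ and $h(x)=x^{r-2}B_{r-1}(\tau)/L_r(x)$. Since $L_r(x)>0$, \eqref{E:Msym} shows that $M(\beta)$ has the sign of $-B_{r-1}(\tau)$. Explicitly,
{\small
\begin{align*}
A_{13}&=1-156\tau+4290\tau^2-34320\tau^3+90090\tau^4-72072\tau^5+12012\tau^6,\\
B_{13}&=13-572\tau+7722\tau^2-34320\tau^3+50050\tau^4-19656\tau^5+924\tau^6,\\
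A_{14}&=1-182\tau+6006\tau^2-60060\tau^3+210210\tau^4-252252\tau^5+84084\tau^6-3432\tau^7,\\
B_{14}&=14-728\tau+12012\tau^2-68640\tau^3+140140\tau^4-91728\tau^5+12936\tau^6 .
\end{align*}}%
The polynomial $A_{13}$ changes sign on $[0.0469,0.0470]$. On this interval $B_{13}$ is decreasing, and $B_{13}(0.0469)=-0.144\ldots$. The polynomial $A_{14}$ changes sign on $[0.0400,0.0401]$. On this interval $B_{14}$ is decreasing, and $B_{14}(0.0401)=0.049\ldots$. In both cases the corresponding angles lie in $(\pi/r,2\pi/r)$, so by \eqref{E:theta} we have located $\theta_{r,2}$. Hence $M(\beta)<0$ for $(15,2)$, and this pair is not one-cut.

For $(14,2)$ we have $M(\beta)>0$ and $\beta<2\pi$. On $[\pi,\beta]$ we have $\psi<\theta/2$, so
\[
\frac{\cos^2\psi}{x^2}\ge\frac{1+4\tau}{1+\tau}>\frac{13}{12},
\]
and $w$ is increasing there by \eqref{E:shape}. If $M$ had a zero in $(0,\beta]$, there would be $s_0\in(\pi,\beta)$ with $M(s_0)\le0$ and $M'(s_0)=0$. Then
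\[
M'(\beta)=-M(s_0)\sin(\beta-s_0)+\int_{s_0}^\beta\cos(\beta-\sigma)w(\sigma)\,d\sigma>0,
\]
because $\beta-s_0<\pi$ and $w$ is positive and increasing. This contradicts \eqref{E:Msym}. So $(14,2)$ is regular, and the other pairs with $r\le14$ are covered by (a) and (b). \qed

\section{Proof of Theorem \ref{T:strong}}

We use the steepest descent analysis of \cite{DKMVZ}, in the form written out for a single complex arc in \cite[Section 5]{DHK}. The potential enters that analysis only through the following four properties.
\begin{itemize}
\item $\phi=\int_{z_2}^zQ^{1/2}ds$ satisfies $e^{\phi_+}e^{\phi_-}=1$ on $\gamma$, and $e^{g}=z+O(1)$ at infinity. This follows from \eqref{E:phi}, \eqref{E:yinf} and \eqref{E:ode}.
\item $\Re\phi<0$ on both sides of the interior of $\gamma$. This was shown in Section \ref{S:suff}, since $\Re\phi=\tilde u$.
\item $\Re\phi>0$ on $\Gamma\setminus\gamma$, and it grows like $|z|^r$ there. This follows from \eqref{E:mono}.
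\item $z_1$ and $z_2$ are simple zeros of $Q$. This holds because $h(z_j)\ne0$.
\end{itemize}
By the last property, $f$ is conformal at $z_2$, and near $z_2$ the set $\Re\phi>0$ is the sector $|\arg f|<\pi/3$. We may therefore deform $\Gamma\setminus\gamma$ within this set so that it follows the curve $f>0$ in a small disk. We do the same at $z_1$.

After the normalization with $g$ and the opening of a lens, the Riemann--Hilbert problem for $P_n$ has the same jump matrices, in terms of $\phi$, as in \cite{DHK}. The same global and Airy parametrices leave jumps that are $I+O(1/n)$ on two small circles and exponentially close to the identity elsewhere. So the problem is solvable for large $n$, and the error matrix is the identity up to $O(1/n)$. Undoing the transformations outside the lens, inside the lens and in the disk at $z_2$ gives (a), (b) and (c), respectively. \qed

\section{Proof of Theorem \ref{T:quadrature}}

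The substitution $z\mapsto i\lambda_nz$ turns \eqref{E:pin} into \eqref{E:Pn}, with $V$ as in \eqref{E:Vh} and $k=(r-1)/2$. This pair is regular, by Theorem \ref{T:threshold}(d) if $r\le13$ and by Theorem \ref{T:threshold}(b) if $r\ge15$. The function $N_{11}$ has no zeros off $\gamma$, and $\gamma$ is a compact subset of the open sector $|\arg z|<k\pi/r$. So part (b) follows from Theorems \ref{T:GR}, \ref{T:criterion} and \ref{T:strong}.

For $r=3$, part (a) is the case $\delta=0$ of \cite[Theorem 1.2]{HKL2}. That theorem states that no Hankel determinant of $e^{i(z^3/3-\delta z)}$ vanishes when $\delta$ is below the first zero of $\Ai(-\delta)$. From now on $r=2k+1\ge5$. With $\vartheta=\frac\pi2-\theta$, \eqref{E:theta} becomes
\begin{equation}\label{E:vartheta}
x=\sin\vartheta,\qquad\frac\pi{2r}<\vartheta<\frac\pi{2r-1}\le\frac\pi9 .
\end{equation}

The map $\zeta=(z-z_2)/(z-z_1)$ sends $I$ to the negative real axis and the half-plane $\Re z<x$ to the upper half-plane. Define
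\[
\Sigma_j=\{z:\arg\zeta=2\pi j/3\},\qquad j=0,\pm1 .
\]
Thus $\Sigma_0$ is the part of the line $\Re z=x$ outside $I$, and $\Sigma_{\pm1}$ are the open circular arcs from $z_1$ to $z_2$ that meet $I$ at the angle $\pi/3$. We first show that
\begin{equation}\label{E:signs}
u>0\ \text{ on }\Sigma_0,\qquad u<0\ \text{ on }\Sigma_1\cup\Sigma_{-1},
\end{equation}
and then that these signs alone imply existence for every $n$.

\subsection{The sign of $u$ on three arcs}

\begin{lemma}
We have $u>0$ on $\Sigma_0$.
\end{lemma}

\begin{proof}
By symmetry, let $z=x+it$ with $t>\sin\theta$. There $\partial_tu=-|R|\Re h$, so it is enough to show that $\Re h<0$. The function $1/R$ is the Cauchy transform of the arcsine law on $I$, and $h$ is the polynomial part of $V'/(2R)$. Hence
\[
h(z)=\frac1{2\pi}\int_0^\pi\frac{V'(z)-V'(x+it')}{i(t-t')}\,d\alpha,\qquad t'=\sin\theta\cos\alpha .
\]
Now $V'(x+it)$ is a positive multiple of $(t-ix)^{r-1}$. So it suffices to prove that the odd polynomial $m(t)=\Im(t+ix)^{r-1}$ satisfies $m(t)>m(t')$ whenever $t>\sin\theta\ge|t'|$.

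Let $t_0=x\cot\frac\pi{r-1}<\sin\theta$. On $(t_0,\infty)$ both $m$ and $m'$ are positive. This settles the case $|t'|\ge t_0$. If $|t'|<t_0$, then by \eqref{E:vartheta}
\[
|t'+ix|<\frac{\sin\vartheta}{\sin2\vartheta}<0.54,\qquad\text{while}\qquad m(t)>m(\sin\theta)=\sin\big((r-1)\vartheta\big)>0.95 .
\]
So $m(t)>m(t')$ in this case too.
\end{proof}

\begin{lemma}\label{L:circle}
We have $u<0$ on the unit circle, except at $z_1$ and $z_2$.
\end{lemma}

\begin{proof}
Let $z=e^{i\varphi}$ with $0\le\varphi\le\pi$ and $\varphi\ne\theta$. The formula
\begin{equation}\label{E:cosh}
\cosh G(z)=\frac{|z-z_1|+|z-z_2|}{2\sin\theta}
\end{equation}
holds in the whole plane, and shows that $G(\rho z)$ increases with $\rho\ge1$.

Since $u$ is harmonic and $\rho\,\partial_\rho u=r(u+G)$, on the circle we have
\[
\partial_\varphi^2u+r^2u=-r^2G-r\,\partial_\rho G<0 .
\]
Both $u$ and $\partial_\varphi u$ vanish at $\varphi=\theta$. Variation of constants gives $u<0$ for $0<|\varphi-\theta|\le\pi/r$. This covers the valley $\frac\pi2-\frac\pi r<\varphi<\frac\pi2$ that contains $z_2$.

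Integrating \eqref{E:mono} from $z$ to infinity gives
\[
u(z)=\tfrac12\Re V(z)-r\int_1^\infty\rho^{-r-1}G(\rho z)\,d\rho<\tfrac12\Re V(z)-G(z).
\]
This proves the lemma where $\Re V\le0$. In the remaining valleys we have $\varphi\le\frac\pi2-\frac{2\pi}r$ or $\varphi\ge\frac\pi2+\frac\pi r$, and there it suffices to show that
\begin{equation}\label{E:goal}
r|L_r(x)|\,G(z)\ge1 .
\end{equation}
By \eqref{E:cosh}, $\tanh^2G$ equals $\frac{\cos\varphi-x}{1+\cos\varphi}$ for $\varphi<\theta$ and $\frac{x-\cos\varphi}{1-\cos\varphi}$ for $\varphi>\theta$. Since $\sin\frac{2\pi}r\le\sin\frac\pi r+2x$, in both ranges
\begin{equation}\label{E:tanh}
\tanh^2G(z)\ge\frac{\sin(2\pi/r)-x}{1+\sin(2\pi/r)} .
\end{equation}

For $r=5$ we have $x=0.33998\ldots$ and $5L_5(x)=1.646\ldots$, and \eqref{E:tanh} gives $G>0.63$. So \eqref{E:goal} holds.

Let $r\ge7$ and $\nu=r-\frac12$. Then $\nu\sin\frac{2\pi}r>5.08$, $\nu x<\frac\pi2$ and $\sin\frac{2\pi}r<0.79$, so \eqref{E:tanh} gives $\nu G^2>1.9$. To bound $L_r(x)$ we use Sonin's argument. In \eqref{E:Legendre} the function $v'^2+qv^2$ decreases on $(0,\pi/2]$, because $q$ does. Also $(1-x^2)L_{r-1}'(x)=-rL_r(x)$. Hence
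\[
r^2L_r(x)^2=v'(\theta)^2\sin\theta\ge\nu^2L_{r-1}(0)^2\sin\theta .
\]
The sequence $\nu L_{r-1}(0)^2=(2k+\frac12)\binom{2k}k^216^{-k}$ is increasing and exceeds $0.63$ for $k\ge2$, and $\sin\theta>0.93$. So $r^2L_r(x)^2>0.58\,\nu$. As $0.58\cdot1.9>1$, \eqref{E:goal} follows.
\end{proof}

By Lemma \ref{L:circle} and \eqref{E:mono}, $u<0$ in the part of the unit disk outside $\Delta$. The two arcs of the unit circle meet $I$ at the angles $\theta$ and $\pi-\theta$, which exceed $\pi/3$. The circular arc through $z_1,0,z_2$ meets $I$ at the angle $2\vartheta<\pi/3$. Hence $\Sigma_{\pm1}$ lie inside the unit disk and outside $\Delta$, and \eqref{E:signs} is proved.

\subsection{A vanishing lemma}

\begin{lemma}\label{L:vanish}
Let $F_j$, $j\in\mathbb Z$, be analytic and $O(e^{-|\Re t|/2})$ in the strip $|\Im t|<2\pi/3$, with $F_{j+3}=-F_j$. Suppose that for $j=0,\pm1$ and almost every real $t$ the boundary values satisfy
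\begin{equation}\label{E:threeterm}
F_{j+1}\big(t-\tfrac{2\pi i}3\big)+F_{j-1}\big(t+\tfrac{2\pi i}3\big)=\omega_j(t)F_j(t),\qquad|\omega_j(t)|<1 .
\end{equation}
Then all $F_j$ vanish identically.
\end{lemma}

\begin{proof}
Let $F=(F_{-1},F_0,F_1)^T$, and let $T$ be the matrix of the shift $F_j\mapsto F_{j+1}$. It is unitary and $T^3=-1$, so each eigenvalue $\lambda$ of $T$ satisfies $|\Re\lambda|\ge\frac12$. By Cauchy's theorem, the Fourier transform of the vector of left-hand sides in \eqref{E:threeterm} is
\[
\big(e^{2\pi\xi/3}T+e^{-2\pi\xi/3}T^{-1}\big)\widehat F(\xi).
\]
The matrix in this formula is normal. Its eigenvalues have real parts $2\cosh(2\pi\xi/3)\Re\lambda$, so their moduli are at least one. Plancherel's theorem gives
\[
\sum_{j=-1}^1\int_{\mathbb R}|F_j|^2dt\le\sum_{j=-1}^1\int_{\mathbb R}|\omega_jF_j|^2dt .
\]
Since $|\omega_j|<1$ almost everywhere, $F=0$.
\end{proof}

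\subsection{Proof of part (a)}

Fix $n\ge1$. Between the rays $\{\rho z_j:\rho\ge1\}$ and the line $\Re z=x$ we have $\Re V\ge c|z|^{r-1}$ with $c>0$. So in \eqref{E:Pn} we may take for $\Gamma$ this line, oriented upwards. We must show that the Hankel matrix of order $n$ is nonsingular. Suppose that $p$ is a polynomial of degree at most $n-1$ with
\[
\int_\Gamma p(z)z^je^{-nV(z)}dz=0,\qquad j=0,\dots,n-1 .
\]
We prove that $p=0$.

The Cauchy integral $\frac1{2\pi i}\int_\Gamma\frac{p(s)e^{-nV(s)}}{s-z}\,ds$ defines a function $C_+$ to the left of $\Gamma$ and a function $C_-$ to the right. They extend to entire functions with $C_+-C_-=pe^{-nV}$. The density is a Schwartz function on $\Gamma$ with $n$ vanishing moments, so $C_\pm=O(z^{-n-1})$ uniformly in the corresponding closed half-planes. The entire functions
\[
\Psi_0=pe^{-nV/2},\qquad\Psi_1=-C_+e^{nV/2},\qquad\Psi_{-1}=C_-e^{nV/2}
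\]
have sum zero. Let
\[
E(z)=e^{nzy(z)/r}\Big(\frac{i\sin\theta}{z-x+R(z)}\Big)^n,\qquad z\in\mathbb C\setminus I .
\]
Then $|E|=e^{nu}$, and $E_+E_-=1$ on $I$. By \eqref{E:yinf}, $z^ne^{-nV/2}E$ has a finite nonzero limit at infinity. Define
\[
f_0=\Psi_0E\quad\text{for }|\arg\zeta|\le\tfrac{2\pi}3,\qquad
f_{\pm1}=\begin{cases}\Psi_{\pm1}/E&\text{for }0\le\pm\arg\zeta<\pi,\\[2pt] \Psi_{\pm1}E&\text{for }\pi<\pm\arg\zeta\le\frac{4\pi}3.\end{cases}
\]
The functions $f_{\pm1}$ continue analytically across $I$. So each $f_j$ is bounded and analytic in the region $|\arg\zeta-2\pi j/3|<2\pi/3$, and it is $O(1/z)$ there as $z\to\infty$. The identity $\Psi_{-1}+\Psi_0+\Psi_1=0$ becomes
\begin{equation}\label{E:relations}
f_1+f_{-1}=-E^{-2}f_0\ \text{ on }\Sigma_0,\qquad f_0+f_{\mp1}=-E^2f_{\pm1}\ \text{ on }\Sigma_{\pm1}.
\end{equation}

For $j=0,\pm1$ and $|\Im t|\le2\pi/3$, put
\[
F_j(t)=e^{t/2+\pi ij/3}\,(z-z_1)f_j(z),\qquad\text{where }\ \zeta(z)=e^{t+2\pi ij/3},
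\]
and extend the definition by $F_{j+3}=-F_j$. Since $z-z_1=(z_2-z_1)/(1-\zeta)$ and $f_j=O(1/z)$, these functions are $O(e^{-|\Re t|/2})$. In particular the singularity of $F_0$ at $t=0$, which corresponds to $z=\infty$, is removable.

Multiplying \eqref{E:relations} by $\zeta^{1/2}(z-z_1)$ gives \eqref{E:threeterm}, with $\omega_0=-E^{-2}$ and $\omega_{\pm1}=-E^2$. The rule $F_{j+3}=-F_j$ accounts for the change of sign of $\zeta^{1/2}$ after a full turn. By \eqref{E:signs} we have $|\omega_j|<1$. Lemma \ref{L:vanish} gives $F_0=0$, and so $p=0$. \qed

\section{Concluding remarks}

For every odd $r$, the polynomials \eqref{E:pin} exist in all degrees and have the one-cut behavior found in \cite{DHK} for $r=3$. For other contours this behavior is lost exactly when $2\le k<\kappa(r)$. Theorem \ref{T:threshold} confines $\kappa(r)$ to an interval of length $9/2$, and for a given $r$ its exact value is decided by the sign of the integral \eqref{E:M}.

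Two questions are not settled here. We have not proved that the zeros of $\pi_n$ are simple for every $n$; at a multiple zero the Gaussian rule would involve derivatives of the integrand. Nor have we determined the number of arcs when $2\le k<\kappa(r)$.

\end{document}
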